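\documentclass[leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\newtheorem{corstar}[thmstar]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notationstar}{Notation}
\newtheorem*{definitionstar}{Definition}
\newcommand{\Cs}{\ensuremath{\mathrm{C}^*}}
\newcommand{\Cr}{\mathrm{C}^*_{\mathrm{red}}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bt}{{\bar\theta}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
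\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
\textbf{\Large \Cs-simplicity of totally disconnected groups\\[.3em] acting on hyperbolic spaces and trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a totally disconnected locally compact group with an action of general type on a hyperbolic space that is proper or has a WPD element. If $G$ is elementary in the sense of Wesolek, we prove that it is \Cs-simple if and only if it has no non-trivial compact normal subgroup. The same holds if a loxodromic element normalises arbitrarily small compact open subgroups. This corrects Raum's theorem on groups acting on trees and extends it to hyperbolic spaces. For minimal actions of general type on trees with compact edge stabilisers, we give a necessary and sufficient condition for \Cs-simplicity with no further hypothesis on the group. Two examples show that this condition is independent of the existence of an end with trivial stabiliser.
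\end{abstract}

\section{Introduction}

A locally compact group $G$ is \Cs-simple if $\Cr(G)$ is simple. Powers proved that non-abelian free groups have this property \cite{Po}, and de la Harpe recast the proof as an argument about boundary dynamics \cite{dlH85}. For discrete groups much is now known. An acylindrically hyperbolic group is \Cs-simple exactly when it has no non-trivial finite normal subgroup \cite{DGO}. In general, \Cs-simplicity is equivalent to freeness of the action on the Furstenberg boundary \cite{KK,BKKO}.

De la Harpe asked for non-discrete examples \cite[Question 5]{dlH07}. Raum \cite{Ra} considered closed non-amenable subgroups $G\le\Aut(T)$, for a locally finite tree $T$, which satisfy the following condition:
\begin{itemize}
\item[$(*)$] $G$ has no non-trivial compact normal subgroup, and some hyperbolic element of $G$ normalises a compact open subgroup.
\end{itemize}
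The main theorem of \cite{Ra} asserts that these groups are \Cs-simple. Its proof has a gap, and the statement needs a further hypothesis (Example \ref{ex:BM}). The erratum \cite{RaE} recovers the case of Schlichting completions of Baumslag--Solitar groups, and Mukohara \cite{Mu} extended this to certain generalised Baumslag--Solitar groups. Both use work of Suzuki, who constructed non-discrete \Cs-simple groups in \cite{Su17,Su22}. Kamagami \cite{Ka} recently proved that the Neretin groups are \Cs-simple. Caprace and Monod asked for a characterisation of \Cs-simplicity in the totally disconnected setting \cite[Problem 8.1]{CM18}; see also \cite[Section 6]{CKM} and \cite{Ar}.

Our first result replaces the tree by an arbitrary hyperbolic space, and for a large class of groups it dispenses with the normalising element. All groups below are second countable, totally disconnected and locally compact.

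\begin{notationstar}
A group $G$ satisfies condition $(\dagger)$ if it has a continuous isometric action of general type on a geodesic hyperbolic space with the following property: for some $n$, there is a non-empty open set of $n$-tuples in the limit set all of which have compact stabiliser.
\end{notationstar}

Among actions of general type, this covers proper actions, actions on trees with compact edge stabilisers, and all actions with a WPD element (Lemma \ref{lem:wpd}). Recall that Wesolek's \emph{elementary} groups \cite{We} are those built from profinite and discrete groups by extensions and countable increasing unions of open subgroups.

\begin{thmstar}[Theorem \ref{thm:hyp}]\label{A}
Let $G$ satisfy $(\dagger)$ and have no non-trivial compact normal subgroup. Assume that
\begin{itemize}
\item[(a)] $G$ has a non-trivial closed normal subgroup which is elementary, or
\item[(b)] some loxodromic element normalises arbitrarily small compact open subgroups.
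\end{itemize}
Then $\Cr(G)$ is simple and the group von Neumann algebra $\rL(G)$ is a factor.
\end{thmstar}

A topologically finitely generated profinite group has a basis of characteristic open subgroups. So (b) holds if a loxodromic element normalises one topologically finitely generated compact open subgroup, and Raum's theorem is true under this extra hypothesis. Since a non-trivial compact normal subgroup gives a non-trivial central projection in the multiplier algebra, (a) extends the simplicity theorem of \cite{DGO} from discrete to elementary groups.

\begin{corstar}
For an elementary group $G$ satisfying $(\dagger)$, the following are equivalent: $\Cr(G)$ is simple; $\rL(G)$ is a factor; $G$ has no non-trivial compact normal subgroup.
\end{corstar}

Groups with an open soluble subgroup are elementary \cite{We}. So if a group has a minimal action of general type on a locally finite tree with virtually soluble stabilisers, then its closure in $\Aut(T)$ is \Cs-simple. The papers \cite{RaE,Mu} treat cases with cyclic stabilisers.

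Some hypothesis like (a) or (b) is needed, as $\mathrm{PGL}_2(\mathbb Q_p)$ shows. On trees we can give an exact condition. For an irreducible representation $\tau$ of a compact open subgroup, let $z_\tau$ be its isotypic projection. Edges are oriented, with origin $o(e)$ and reverse $\bar e$.

\begin{definitionstar}
Let $G$ act on a tree with compact open edge stabilisers. A \emph{central flow} consists of a non-zero tempered representation $\sigma_v$ of $G_v$ for each vertex $v$, given up to equivalence, and a function $f_e:\widehat{G_e}\to[0,1]$ for each edge $e$. These must be compatible with conjugation by $G$ and satisfy:
\begin{itemize}
\item[(F1)] $\sigma_{o(e)}$ and $\sigma_{o(\bar e)}$ contain the same irreducible representations of $G_e$;
\item[(F2)] $f_e+f_{\bar e}=1$;
\item[(F3)] $\sum_{o(e)=v}\sum_{\tau\in\widehat{G_e}}f_e(\tau)\,\sigma_v(z_\tau)\le1$ for every vertex $v$.
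\end{itemize}
\end{definitionstar}

For closed subgroups of $\Aut(T)$ this only involves branching rules of compact groups. Indeed, (F3) then says that every irreducible constituent $\sigma$ of $\sigma_v$ satisfies
\[
\sum_{o(e)=v}\sum_{\tau} f_e(\tau)\,[\sigma|_{G_e}:\tau]\,\dim\tau\le\dim\sigma .
\]

\begin{thmstar}[Theorem \ref{thm:tree}]\label{C}
Let $G$ act continuously and without inversions on a tree, with compact edge stabilisers. Assume that the action is minimal and of general type. Then $\Cr(G)$ is simple if and only if
\begin{itemize}
\item[(1)] for every edge $e$, every $\tau\in\widehat{G_e}$ has a non-zero vector fixed by $G_e\cap G_{e'}$ for some edge $e'$, and
\item[(2)] there is no central flow.
\end{itemize}
\end{thmstar}

The tree need not be locally finite, and $G$ need not be unimodular or compactly generated. The discrete case suggests that (1) and (2) might amount to the existence of an end with trivial stabiliser. Both implications fail.

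\begin{thmstar}[Theorems \ref{thm:ex1} and \ref{thm:ex2}]\label{D}
There are closed groups of automorphisms of locally finite trees, with minimal actions of general type, of each of the following kinds.
\begin{itemize}
\item $G$ satisfies $(*)$ and some end has trivial stabiliser, but $G$ is not \Cs-simple.
\item $G$ is \Cs-simple, but every end has non-trivial stabiliser.
\end{itemize}
\end{thmstar}

These groups are not compactly generated. We do not obtain an analogue of Theorem \ref{C} for non-elementary groups acting on general hyperbolic spaces.

Theorem \ref{A} uses Powers averaging in a corner, as in \cite{Ra,RaE,Mu}. The new step is an induction on Wesolek's decomposition rank, which produces the averaging elements. The proof of Theorem \ref{C} uses no averaging. It attaches positive operators to half-trees, as in the work of Kuhn and Steger on boundary realisations (see \cite{HKS}), and it uses compact commutators in the manner of Julg and Valette \cite{JV}. Treating an amalgam one minimal projection at a time goes back to Dykema and to Dykema--Redelmeier \cite{Dy93,DR}; Houdayer and Morando \cite{HM} applied such methods to groups acting on trees. Condition (2) is a relative of Dykema's inequalities for free products of finite dimensional algebras \cite{Dy99}. The examples iterate Smith's box product \cite{Sm}.

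\section{Preliminaries}

\subsection{Totally disconnected groups}

Fix a left Haar measure $\mu$ on $G$. We write $A=\Cr(G)$, and $\cS(G)\subset A$ for the convolution algebra of locally constant compactly supported functions. Elements of $G$ are regarded as unitaries in the multiplier algebra $M(A)$. The projections $p_K=\mu(K)^{-1}1_K$, for compact open subgroups $K$, form an approximate unit of $A$. Representations of groups are unitary, and \emph{tempered} means weakly contained in the regular representation.

Let $\Res(H)$ be the intersection of the open normal subgroups of $H$. We use two facts.
\begin{itemize}
\item[(E1)] Closed subgroups of elementary groups are elementary. There is an ordinal valued rank $\xi$ on elementary groups such that $\xi(\Res(H_0))<\xi(H)$ whenever $H\ne1$ and $H_0\le H$ is open and compactly generated \cite[Sections 3 and 4]{We}.
\item[(E2)] If $H$ is compactly generated, then $H/\Res(H)$ has a compact open normal subgroup \cite[Corollary 4.1]{CM11}.
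\end{itemize}

\subsection{Groups acting on hyperbolic spaces}

Let $G$ act continuously by isometries on a geodesic $\delta$-hyperbolic space $X$. It then acts continuously on $\partial X$. A loxodromic element $g$ has north-south dynamics with fixed points $g^\pm$. Two such elements are \emph{independent} if they have no common fixed point, and a subgroup $H$ is \emph{of general type} if it contains two independent ones. Its limit set $\Lambda H$ then has the following standard properties (see \cite[Section 3]{CCMT} and \cite[Chapters 6 and 7]{DSU}).
\begin{itemize}
\item[(G1)] $\Lambda H$ is perfect and $H$ acts minimally on it. Every open set meeting $\Lambda H$ contains both fixed points of infinitely many pairwise independent loxodromic elements of $H$.
\item[(G2)] A subgroup with bounded orbits that is normalised by $H$ fixes $\Lambda H$ pointwise. A normal subgroup of $H$ with unbounded orbits is of general type and has limit set $\Lambda H$.
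\end{itemize}
Fix $o\in X$. A loxodromic element $g$ is \emph{WPD} if for every $r$ there is $k$ such that the set of $h\in G$ moving both $o$ and $g^ko$ by at most $r$ is compact.

\begin{lemma}\label{lem:wpd}
An action of general type with a WPD element $g$ satisfies $(\dagger)$ with $n=3$.
\end{lemma}

\begin{proof}
An isometry fixing three distinct points $x,y,z\in\partial X$ moves each point of a $(1,20\delta)$-quasi-geodesic from $x$ to $y$ by at most a constant depending only on $\delta$. Given $k$, if $(x,y)$ is close enough to $(g^-,g^+)$, this quasi-geodesic passes $o$ and $g^ko$ within a distance independent of $k$. So the isometry moves $o$ and $g^ko$ by at most some $r$ independent of $k$. Now take $k$ as in the definition of WPD.
\end{proof}

\subsection{Groups acting on trees}

For an edge $e$ of a tree $T$, let $T_e$ be the half-tree into which $e$ points. An action is \emph{minimal} if it has no proper invariant subtree. Suppose that the action is minimal and of general type. Then every end lies in the limit set, so by (G1) for every $e$ there is $g$ with $T_e\cap gT_e=\emptyset$. By ping-pong, $G$ contains a non-abelian free group acting freely on $T$. Hence $G$ is not amenable, and $\ell^2(V(T)\sqcup E(T))$ has no almost invariant vectors.

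\section{\Cs-simplicity of groups acting on hyperbolic spaces}

In this section $G$ satisfies $(\dagger)$. Let $\Omega\subset(\Lambda G)^n$ be a non-empty open set of tuples with compact stabilisers; we may take it $G$-invariant. Call a subgroup $H$ \emph{large} if it is of general type and $(\Lambda H)^n$ meets $\Omega$. Let $W(H)$ be the pointwise stabiliser of $\Lambda H$ in $G$. It is normalised by the normaliser of $H$, and it is compact if $H$ is large.

\begin{proposition}\label{prop:powers}
Let $H$ be large and suppose that $W=W(H)$ is open. Then $p_WAp_W$ is simple and $p_W\rL(G)p_W$ is a factor.
\end{proposition}

\begin{proof}
We first show that the pointwise stabiliser $S$ of a non-empty open subset $U$ of $\Lambda H$ equals $W$. Fix a tuple in $\Omega\cap(\Lambda H)^n$ and a loxodromic $g\in H$ such that $g^+\in U$ and $g^-$ is not an entry of the tuple. After shrinking $U$ and taking a power of $g$, we have $gU\subset U$. A power of $g$ moves the tuple into $U$, so $S$ is compact. It is open because it contains $W$. Now $g^{-1}Sg\le S$, and conjugation by $g$ preserves $\mu$ because $g$ normalises $W$. So $g^{-1}Sg=S$. Therefore $S$ fixes the dense set $\bigcup_kg^{-k}U$, and $S=W$.

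Let $a\in p_W\cS(G)p_W$ vanish on $W$. Its support consists of finitely many cosets $hW$, each with a nowhere dense fixed point set in $\Lambda H$. So there are $x\in\Lambda H$ and an open neighbourhood $U\subset\partial X$ of $x$ with $hU\cap U=\emptyset$ for all $h$ in the support. Let $P$ be the projection of $\rL^2(G)$ onto the functions supported on $\{h: hx\in U\}$. Then $PaP=0$, so $a=(1-P)a+Pa(1-P)$. By (G1), for every $k$ there are $g_1,\dots,g_k\in H$ such that the sets $g_i(\partial X\setminus U)$ are pairwise disjoint. The projections $g_i(1-P)g_i^{-1}$ are then pairwise orthogonal, whence
\[
\Bigl\|\frac1k\sum_{i=1}^kg_iag_i^{-1}\Bigr\|\le\frac{2\|a\|}{\sqrt k}.
\]
Let $\varphi$ be the normalised vector state of $1_W$ on $p_W\rL(G)p_W$. It is faithful and invariant under conjugation by $H$. Since $H$ commutes with $p_W$, the estimate shows that for each $a\in p_WAp_W$ the closed convex hull of the $H$-conjugates of $a$ contains $\varphi(a)p_W$. So $p_WAp_W$ is simple. If $z$ is central in $p_W\rL(G)p_W$, then $a\mapsto\varphi(za)$ is $H$-invariant and hence equals $\varphi(z)\varphi$. So $z$ is a scalar.
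\end{proof}

It remains to find large subgroups $H$ for which $W(H)$ is open and small.

\begin{lemma}\label{lem:finite}
Let $H$ be large, let $O\supset W(H)$ be open and let $Z\subset\Lambda H$ be dense. There is a finite set $Z_0\subset Z$ such that every subgroup $H'$ of general type with $Z_0\subset\Lambda H'$ is large and satisfies $W(H')\subset O$.
\end{lemma}

\begin{proof}
Choose a tuple in $\Omega\cap Z^n$. The pointwise stabilisers of the finite subsets of $Z$ containing its entries form a filtered family of compact groups with intersection $W(H)$. One of them lies in $O$.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $H\le G$ be closed, elementary and large, with open normaliser. For every open set $O\supset W(H)$ there is a large subgroup $H'$ such that $W(H')$ is open and contained in $O$.
\end{proposition}

\begin{proof}
We use induction on $\xi(H)$. Let $K\le G$ be a compact open subgroup normalising $H$. The $K$-conjugates of a compact open subset of $H$ generate a $K$-invariant, compactly generated open subgroup $H_0\le H$. Apply Lemma \ref{lem:finite} to the set of attracting points of loxodromic elements of $H$. It shows that we can choose $H_0$ large, with $W(H_0)\subset O$.

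The group $R=\Res(H_0)$ is normalised by $K$, and $\xi(R)<\xi(H)$. If $R$ has unbounded orbits, then by (G2) it is large with $W(R)=W(H_0)$, and the induction hypothesis applies to $R$.

Otherwise $R\le W(H_0)$ is compact. By (E2), $H_0$ then has a compact open normal subgroup, which lies in $W(H_0)$ by (G2). So $N=H_0\cap W(H_0)$ is open in $H_0$. The group $K$ acts continuously on the finitely generated discrete group $H_0/N$, so some open subgroup $K'\le K$ acts trivially. Let $k\in K'$ and let $h\in H_0$ be loxodromic. Then $khk^{-1}\in hN$ acts on $\Lambda H_0$ as $h$ does, so $kh^+=h^+$. Thus $K'\le W(H_0)$, and we take $H'=H_0$.
\end{proof}

\begin{theorem}\label{thm:hyp}
Let $G$ satisfy $(\dagger)$ and have no non-trivial compact normal subgroup. If (a) or (b) of Theorem \ref{A} holds, then $\Cr(G)$ is simple and $\rL(G)$ is a factor.
\end{theorem}

\begin{proof}
The group $W(G)$ is compact and normal, hence trivial. Let $O$ be an open neighbourhood of $1$. We claim that there is a large $H$ with $W(H)$ open and contained in $O$.

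In case (a), the given normal subgroup has limit set $\Lambda G$ and is large, by (G2). So Proposition \ref{prop:rank} applies.

In case (b), let $g$ be the given element. Lemma \ref{lem:finite}, applied to $Z=Gg^+$, gives conjugates $g_1,\dots,g_k$ of $g$, two of them independent, such that $H=\langle g_1^m,\dots,g_k^m\rangle$ is large with $W(H)\subset O$ for every $m\ge1$. Let $K_i$ be a compact open subgroup normalised by $g_i$, and put $L=\bigcap_iK_i$. Each $g_i$ normalises an open subgroup $L_i\le L$, and there are finitely many groups between $L_i$ and $K_i$. So $H$ normalises $L$ for a suitable $m$. Then $L\le W(H)$ by (G2), which proves the claim.

By Proposition \ref{prop:powers}, $A$ has an approximate unit of projections $p_W$ such that $p_WAp_W$ is simple and $p_W\rL(G)p_W$ is a factor. The theorem follows.
\end{proof}

In (b) it is not enough that one compact open subgroup is normalised.

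\begin{example}\label{ex:BM}
Colour the edges of the $4$-regular tree properly by $1,2,3,4$. Let $G=U(F)$ be the Burger--Mozes group \cite{BM} of automorphisms whose local permutations lie in $F=\langle(3\,4)\rangle$. Its action is minimal and of general type. The stabiliser of a vertex $v$ is the pointwise stabiliser of the line through $v$ coloured by $1$ and $2$. It is normalised by the translations along this line, so $G$ satisfies $(*)$.

Cut the tree at an edge of colour $1$. Let $h$ act with local permutation $(3\,4)$ throughout one half and trivially on the other, and define $h'$ with the halves exchanged. If $x$ is an end of the above line, then $G_x$ is open and amenable, so $\ell^2(Gx)$ is tempered. It annihilates the non-zero multiplier $(1-h)(1-h')$. Hence $G$ is not \Cs-simple.
\end{example}

\section{Central flows}

In Sections 4--6, $G$ acts on a tree $T$ as in Theorem \ref{C}. We start with the necessity of conditions (1) and (2).

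\begin{lemma}\label{lem:schur}
Let $(\pi,\cH)$ be a representation of $G$. Suppose that there are positive operators $F_e$ on $\cH$ with
\begin{equation}\label{eq:F}
\pi(g)F_e\pi(g)^{-1}=F_{ge},\qquad F_e+F_{\bar e}=1,\qquad\sum_{o(e)=v}F_e\le1 .
\end{equation}
Then $\pi$ is weakly contained in $\ell^2(V(T)\sqcup E(T))\otimes\pi$.
\end{lemma}

\begin{proof}
Put $F_v=1-\sum_{o(e)=v}F_e$. For a vertex $w$, let $E_k(w)$ be the set of edges that point away from $w$ and end at distance $k$ from it. By induction on $k\ge1$,
\[
\sum_{d(w,v)<k}F_v+\sum_{e\in E_k(w)}F_e=1 .
\]
Hence, for each $N$, the formula
\[
J_w\eta=\frac1{\sqrt N}\Bigl(\sum_{d(w,v)<N}\sqrt{N-d(w,v)}\;\delta_v\otimes F_v^{1/2}\eta+\sum_{k=1}^N\sum_{e\in E_k(w)}\delta_e\otimes F_e^{1/2}\eta\Bigr)
\]
defines an isometry, and $gJ_w=J_{gw}\pi(g)$. For adjacent $w,w'$ the vertex coefficients differ by at most $1$. The sets of edges differ only within $E_1(w)$, $E_1(w')$, $E_N(w)$ and $E_N(w')$. So $\|J_w-J_{w'}\|^2\le5/N$, and $\|gJ_w-J_w\pi(g)\|\le d(w,gw)\sqrt{5/N}$. Let $N\to\infty$.
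\end{proof}

The group $G$ is the fundamental group of its quotient graph of groups \cite{Se}. So by (F1), every central flow is \emph{realised} by a representation $\pi$ of $G$ with $\pi|_{G_v}\cong\sigma_v^{\oplus\infty}$ for all $v$.

\begin{proposition}\label{prop:nec}
If $A$ is simple, then (1) and (2) hold.
\end{proposition}

\begin{proof}
The tempered representation $\ell^2(E(T))$ is faithful on $A$, so it contains every $\tau\in\widehat{G_e}$. By Frobenius reciprocity this is (1).

Suppose that $\pi$ realises a central flow. The operators $F_e=\sum_\tau f_e(\tau)\pi(z_\tau)$ satisfy \eqref{eq:F}. The tensor product in Lemma \ref{lem:schur} is a sum of representations induced from tempered ones. So $\pi$ is tempered, and therefore faithful on $M(A)$. Let $c_e$ be the value of $f_e$ at the trivial representation. Then all finite partial sums of $\sum_{o(e)=v}c_e\,p_{G_e}$ are at most $1$ in $M(A)$.

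If $G_v$ is compact, multiplication by $p_{G_v}$ gives $\sum_{o(e)=v}c_e\le1$. Suppose that $G_v$ is not compact, let $o(e)=v$ and put $K=G_e$. The normalised vector state of $1_K$ takes the value $[K':K\cap K']^{-1}$ on $p_{K'}$. So for $g\in G_v$ the $K$-orbit of $ge$ contributes $c_e\,\mu(K)/\mu(gKg^{-1})$ to the sum. This ratio is inverted when $g$ is inverted, and there are infinitely many double cosets. Hence $c_e=0$.

Thus the scalars $c_e$ satisfy \eqref{eq:F} for the trivial representation. By Lemma \ref{lem:schur}, $\ell^2(V(T)\sqcup E(T))$ has almost invariant vectors, a contradiction.
\end{proof}

\section{Types and words}

Choose representatives $V_0$ of the vertex orbits, and representatives $E_0$ of the edge orbits with origins in $V_0$. For $e\in E_0$ write $\bar e=t_ee^*$ with $e^*\in E_0$ and $t_e\in G$, in such a way that $t_{e^*}=t_e^{-1}$. As there are no inversions, $e^*\ne e$.

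A \emph{type} is a pair $\theta=(e,\tau)$ with $e\in E_0$ and $\tau\in\widehat{G_e}$. Its origin is $o(\theta)=o(e)$, and its reverse is $\bt=(e^*,\tau\circ\operatorname{Ad}t_e)$. Choose minimal projections $p_\theta\le z_\tau$ in $\cS(G_e)$ with $p_\bt=t_e^{-1}p_\theta t_e$, and put $u_\theta=p_\theta t_e$. Then $u_\bt=u_\theta^*$ and $u_\theta u_\theta^*=p_\theta$. Define $\varphi_\theta$ on $p_\theta\cS(G)p_\theta$ by $x|_{G_e}=\varphi_\theta(x)p_\theta$. This is the normalised vector state of $p_\theta\in\rL^2(G)$, so it extends to a faithful normal state on $p_\theta\rL(G)p_\theta$.

Put $Y(\alpha,\beta)=p_\alpha\cS(G_v)p_\beta$ if the types $\alpha,\beta$ have the same origin $v$, and $Y(\alpha,\beta)=0$ otherwise. An element $a\in Y(\alpha,\beta)$ is \emph{centred} if $\alpha\neq\beta$ or $\varphi_\alpha(a)=0$. Equivalently, $a$ vanishes at every $g$ carrying the edge of $\beta$ to the edge of $\alpha$. An \emph{$(\alpha,\beta)$-word} with \emph{letters} $\theta_1,\dots,\theta_n$, $n\geq0$, is a product
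\[
a_0u_{\theta_1}a_1\cdots u_{\theta_n}a_n,\qquad a_i\in Y(\bar\theta_i,\theta_{i+1}),
\]
where $\bar\theta_0=\alpha$ and $\theta_{n+1}=\beta$. It is \emph{reduced} if $a_1,\dots,a_{n-1}$ are centred, and \emph{centred} if all $a_i$ are. Every word is a linear combination of reduced words using only its letters.

Fix a vertex $w_0$. Let $P_e$ be the projection of $\rL^2(G)$ onto the functions supported on $\{g: gw_0\in T_e\}$. These projections satisfy \eqref{eq:F}. For $\theta=(e,\tau)$ put $P_\theta=p_\theta P_e$. This is a projection, and
\begin{equation}\label{eq:flip}
u_\theta P_\bt u_\theta^*=p_\theta-P_\theta .
\end{equation}

\begin{lemma}\label{lem:words}
Let $\alpha,\beta$ be types with edges $e,e'$.
\begin{itemize}
\item[(i)] For $g\in G$, the element $p_\alpha gp_\beta$ is a sum of $(\alpha,\beta)$-words. Hence these words span $p_\alpha\cS(G)p_\beta$. If $T_e\cap gT_{e'}=\emptyset$ and $ge'\ne\bar e$, the words can be taken centred.
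\item[(ii)] $\varphi_\alpha$ vanishes on reduced $(\alpha,\alpha)$-words with at least one letter.
\item[(iii)] $P_\alpha xP_\beta=0$ for every centred $(\alpha,\beta)$-word $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Following the geodesic from $o(e)$ to $g\,o(e')$, write $g=g_0t_{e_1}g_1\cdots t_{e_n}g_n$. Here $g_i$ fixes $o(e_i^*)=o(e_{i+1})$, with the conventions $e_0^*=e$ and $e_{n+1}=e'$. The absence of backtracking means that $g_ie_{i+1}\ne e_i^*$ for $0<i<n$. Under the extra hypothesis this also holds for $i=0$ and $i=n$.

Any $x\in\cS(G)$ is a finite sum of terms $xz_\tau$ with $\tau\in\widehat{G_{e_i}}$. Further, $z_\tau t_{e_i}$ is a finite sum of terms $mu_{(e_i,\tau)}m'$ with $m\in\cS(G_{e_i})$ and $m'\in\cS(G_{e_i^*})$. Inserting these expressions from left to right writes $p_\alpha gp_\beta$ as a sum of words in which $a_i$ is supported in $G_{e_i^*}g_iG_{e_{i+1}}$. Such an $a_i$ is centred if $g_ie_{i+1}\ne e_i^*$.

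(ii) By the same description of geodesics, a reduced word with $n$ letters is supported on elements moving $o(\alpha)$ by distance $n$.

(iii) If $a\in Y(\bar\gamma,\beta)$ is centred, then $P_{\bar\gamma}aP_\beta=0$, because distinct edges with a common origin point into disjoint half-trees. By \eqref{eq:flip}, $u_\gamma a$ maps the range of $P_\beta$ into that of $P_\gamma$. Now use induction on the number of letters.
\end{proof}

Fix a type $\theta$. For $\alpha,\beta\in\{\theta,\bt\}$, let $D(\alpha,\beta)$ be the span of the $(\alpha,\beta)$-words in which neither $\theta$ nor $\bt$ is a letter. These spaces multiply like the entries of a matrix. In particular $D_\alpha=D(\alpha,\alpha)$ is a $*$-algebra with unit $p_\alpha$. A reduced word of this kind with at least one letter is automatically centred. So Lemma \ref{lem:words} gives
\begin{equation}\label{eq:D}
P_\alpha xP_\alpha=\varphi_\alpha(x)P_\alpha\quad(x\in D_\alpha),\qquad
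P_\alpha xP_{\bar\alpha}=0\quad(x\in D(\alpha,\bar\alpha)).
\end{equation}
Cutting an arbitrary $(\alpha,\beta)$-word at the letters $\theta,\bt$ writes it as
\begin{equation}\label{eq:cut}
d_0u_{\gamma_1}d_1\cdots u_{\gamma_k}d_k,\qquad\gamma_i\in\{\theta,\bt\},\quad d_i\in D(\bar\gamma_i,\gamma_{i+1}),
\end{equation}
where $\bar\gamma_0=\alpha$ and $\gamma_{k+1}=\beta$. If the word is centred, so is each $d_i$.

\begin{definition}
The type $\theta$ is \emph{two-sided} if $D_\theta$ and $D_\bt$ both have dimension at least $2$. It is \emph{dihedral} if both have dimension $2$ and $D(\theta,\bt)=0$. It is \emph{branching} if it is two-sided and not dihedral.
\end{definition}

\begin{lemma}\label{lem:trivial}
For $e\in E_0$, the type $\theta=(e,1)$ of the trivial representation is two-sided.
\end{lemma}

\begin{proof}
Take $g$ with $T_e\cap gT_e=\emptyset$. Since $p_\theta gp_\theta\ne0$, Lemma \ref{lem:words} gives a non-zero centred $(\theta,\theta)$-word. Write it as in \eqref{eq:cut}, and let $i\ge0$ be minimal with $\gamma_{i+1}=\theta$. Then $d_i$ is a non-zero element of $D_\theta$ with $\varphi_\theta(d_i)=0$. The same argument applies to $\bt$.
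\end{proof}

\begin{lemma}\label{lem:dihedral}
Let $\theta$ be dihedral. Then the irreducible representations of $p_\theta Ap_\theta$ have dimension at most $2$, and $p_\theta\rL(G)p_\theta$ has no direct summand $M_2(\CC)$. If it has no direct summand $\CC$ either, then every $*$-character of $p_\theta\cS(G)p_\theta$ is bounded for the norm of $A$.
\end{lemma}

\begin{proof}
By \eqref{eq:cut}, $p_\theta\cS(G)p_\theta$ is generated by $D_\theta\cong\CC^2$ and $u_\theta D_\bt u_\theta^*\cong\CC^2$. These are free with respect to $\varphi_\theta$ by Lemma \ref{lem:words}(ii). Two non-trivial free projections generate the sum of a diffuse algebra and at most two copies of $\CC$, and both copies are absent only if both projections have trace $1/2$ \cite[Theorem 1.1]{Dy93}. In that case $p_\theta\cS(G)p_\theta$ is the group algebra of the amenable group $\ZZ/2*\ZZ/2$, with its reduced norm.
\end{proof}

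\section{\Cs-simplicity of groups acting on trees}

Let $(\pi,\cH)$ be a tempered representation, extended to $M(A)$. There is a unital representation of the \Cs-algebra $\mathcal B(\rL^2(G))$ on a Hilbert space $\tilde\cH\supset\cH$ such that $M(A)$ preserves $\cH$ and acts on it by $\pi$. We fix one and omit it from the notation. Put $\cH_\theta=p_\theta\cH$. We may replace $\cH$ and $\tilde\cH$ by their ultrapowers when convenient. This preserves operator identities and norms, and an operator that is compact on $\cH$ remains compact.

For $\theta=(e,\tau)$, let $\lambda_\theta\cong\Ind_{G_e}^G\tau$ be the left regular representation on
\[
\rL^2(G)p_\theta=\bigoplus_{g\in G/G_e}g\,\cS(G_e)p_\theta .
\]
The summands are finite dimensional.

\begin{lemma}\label{lem:wander}
Let $\theta$ be branching. Then $p_\theta\cS(G)p_\theta$ is infinite dimensional. If $\|P_\theta|_\cH\|=1$ or $\|P_\bt|_\cH\|=1$, then $\lambda_\theta(a)$ is compact for every $a\in A$ such that $\pi(a)$ is compact.
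\end{lemma}

\begin{proof}
For $\alpha,\beta\in\{\theta,\bt\}$ consider the space of elements $y=u_\alpha d$, where $d\in D(\bar\alpha,\beta)$ and $\varphi_\beta(d)=0$ if $\bar\alpha=\beta$. It has countable dimension, so it has a linear basis that is orthonormal for $\varphi_\beta(y^*y')$. Call the basis elements \emph{arrows} from $\beta$ to $\alpha$. By \eqref{eq:flip} and \eqref{eq:D}, an arrow maps the range of $P_\beta$ isometrically into that of $P_\alpha$, and distinct arrows into $\alpha$ give orthogonal images. So two paths $y_1y_2\cdots y_m$ and $y_1'y_2'\cdots y'_{m'}$ into $\alpha$ give orthogonal images as soon as $y_i\ne y_i'$ for some $i\le\min(m,m')$.

Since $\theta$ is branching, the graph of arrows is strongly connected and is not a single cycle. So the number of closed paths of a given length is unbounded, which proves the first assertion. There is also a non-periodic infinite path $y_1y_2\cdots$ into each $\alpha$.

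Now assume the norm condition. In an ultrapower there is a unit vector $\eta\in\cH$ with $P_\beta\eta=\eta$ for some $\beta$. Given $\alpha$ and $r$, choose a path $y=y_1\cdots y_m$ from $\beta$ to $\alpha$ such that for each $1\le j\le r$ there is $i\le m-j$ with $y_i\ne y_{i+j}$. Then $y\eta\in\cH$ is a unit vector, and $xy\eta\perp y\eta$ for every closed path $x$ at $\alpha$ of length between $1$ and $r$. In a further ultrapower we obtain unit vectors $\eta_\alpha\in\cH\cap P_\alpha\tilde\cH$ with $x\eta_\alpha\perp\eta_\alpha$ for all closed paths $x$ at $\alpha$ of positive length.

Let $gT_e\subsetneq T_e$. By Lemma \ref{lem:words}(i), $p_\bt t_e^{-1}gp_\theta$ is a sum of centred words. So by \eqref{eq:cut}, $p_\theta gp_\theta=u_\theta p_\bt t_e^{-1}gp_\theta$ is a linear combination of closed paths of positive length. Hence $g\eta_\theta\perp\eta_\theta$. This also holds when $gT_e\cap T_e=\emptyset$, since then $P_{ge}P_e=0$. The vector $t_e\eta_\bt\in p_\theta P_{\bar e}\tilde\cH$ has the same properties with respect to $T_{\bar e}$.

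Define $J:\rL^2(G)p_\theta\to\cH\oplus\cH$, for $g\in G$ and $m\in\cS(G_e)$, by
\[
J(gmp_\theta)=\begin{cases}(gm\eta_\theta,\,0)&\text{if }w_0\notin gT_e,\\ (0,\,gmt_e\eta_\bt)&\text{if }w_0\in gT_e.\end{cases}
\]
Two half-trees that miss $w_0$ are disjoint or nested, so $J$ is a non-zero multiple of an isometry. Left multiplication by $h$ changes the case only if $ge$ lies on the segment $[w_0,h^{-1}w_0]$. So $J\lambda_\theta(a)-(a\oplus a)J$ has finite rank for $a\in\cS(G)$, and it is compact for all $a\in A$. The lemma follows.
\end{proof}

We say that $\pi$ is \emph{scalar at $\theta$} if $D_\theta$ acts on $\cH_\theta$ by scalars.

\begin{proposition}\label{prop:dich}
Let $\theta$ be branching and let $\pi$ be tempered. Then one of the following holds.
\begin{itemize}
\item[(I)] For $a\in A$, if $\pi(a)$ is compact then so is $\lambda_\theta(a)$.
\item[(II)] $\pi$ is scalar at $\theta$ or at $\bt$, and $\pi(p_\theta Ap_\theta)$ is finite dimensional.
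\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\cH_\theta\neq0$ and, by Lemma \ref{lem:wander}, that $P_\theta$ and $P_\bt$ have norm less than $1$ on $\cH$. By \eqref{eq:flip} there is $\varepsilon>0$ with
\begin{equation}\label{eq:eps}
\|P_\alpha\eta\|^2\ge\varepsilon\|\eta\|^2\qquad(\alpha\in\{\theta,\bt\},\ \eta\in\cH_\alpha).
\end{equation}
Let $\cD_\alpha$ be the weak closure of $D_\alpha$ on $\tilde\cH$. It preserves $\cH$. The state $\varphi_\alpha$ extends normally to $\cD_\alpha$ by means of \eqref{eq:D}, and the relations \eqref{eq:D} pass to weak closures. For a projection $r\in\cD_\alpha$ we have $(rP_\alpha)^*(rP_\alpha)=\varphi_\alpha(r)P_\alpha$. So every unit vector $\eta\in r\cH$ satisfies
\begin{equation}\label{eq:angle}
\varepsilon\le\|P_\alpha\eta\|^2\le\varphi_\alpha(r),
\end{equation}
with equality on the right only if $\eta\in rP_\alpha\tilde\cH$. In particular $\cD_\alpha|_\cH$ contains at most $1/\varepsilon$ orthogonal non-zero projections, so it is finite dimensional.

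\smallskip
\textbf{Claim 1.} $\pi$ is scalar at $\theta$ or at $\bt$.

Suppose not, and identify $\cH_\bt$ with $\cH_\theta$ by $u_\theta$. Choose projections $r_1\in\cD_\theta$ and $s_1\in\cD_\bt$ which are non-trivial on $\cH_\theta$, with complements $r_2$ and $s_2$. After passing to an ultrapower, there is a two-dimensional subspace $\mathcal V\subset\cH_\theta$, invariant under $r_1$ and $s_1$, on which both have rank one. Indeed, if they commute on $\cH_\theta$, then either $r_1s_1$ and $r_2s_2$, or $r_1s_2$ and $r_2s_1$, are both non-zero there. Otherwise $r_1s_1r_1$ has a spectral value in $(0,1)$. It then has a corresponding eigenvector $\eta$ in the ultrapower, and we take the span of $\eta$ and $s_1\eta$.

Write $\Tr_{\mathcal V}$ for the trace of the compression to $\mathcal V$. By \eqref{eq:flip} and \eqref{eq:angle},
\[
2=\Tr_{\mathcal V}(P_\theta)+\Tr_{\mathcal V}(p_\theta-P_\theta)\le\varphi_\theta(r_1)+\varphi_\theta(r_2)+\varphi_\bt(s_1)+\varphi_\bt(s_2)=2 .
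\]
So equality holds in \eqref{eq:angle} for all four projections. Hence there are non-zero $\zeta_i\in P_\theta\tilde\cH$ with $r_i\zeta_i\in\mathcal V$, for $i=1,2$.

Let $x\in D(\beta,\theta)$, and if $\beta=\theta$ assume that $\varphi_\theta(xr_1)=\varphi_\theta(xr_2)=0$. Then $xr_i\zeta_i\in\cH_\beta$ is annihilated by $P_\beta$, so it is zero by \eqref{eq:eps}. By \eqref{eq:D} this means $\varphi_\theta(r_ix^*xr_i)=0$, that is, $xr_iP_\theta=0$. So $xP_\theta=0$ on $\tilde\cH$. Then $\varphi_\theta(x^*x)=0$ and $x=0$. We conclude that $D(\bt,\theta)=0$ and $\dim D_\theta\le2$. By symmetry $\dim D_\bt\le2$, so $\theta$ is not branching. This proves the claim.

\smallskip
By symmetry, assume that $\pi$ is scalar at $\theta$.

\smallskip
\textbf{Claim 2.} $\pi(D(\bt,\theta))=0$.

Otherwise there is $x\in D(\bt,\theta)$ with $x^*x=1$ on $\cH_\theta$. Let $r\in\cD_\theta$ be the central support of the subspace $\cH_\theta$. Then $r\cD_\theta=\CC r$, so $xr$ is a partial isometry. We have $\varphi_\theta(r)<1$, since otherwise the faithful state $\varphi_\theta$ would be multiplicative on $D_\theta\ne\CC p_\theta$. The contractions $\varphi_\theta(r)^{-1/2}rP_\theta$ and $rx^*P_\bt$ have orthogonal ranges by \eqref{eq:D}. So every unit vector $\eta\in\cH_\theta$ satisfies
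\[
\varphi_\theta(r)^{-1}\|P_\theta\eta\|^2+\|P_\bt x\eta\|^2\le1 .
\]
Put $c=\|P_\theta|_\cH\|^2>0$. By \eqref{eq:flip} the second term is at least $1-c$. Taking the supremum over $\eta$ gives $c/\varphi_\theta(r)\le c$, a contradiction.

\smallskip
By Claim 2 and \eqref{eq:cut}, $\pi(p_\theta\cS(G)p_\theta)=\pi(u_\theta D_\bt u_\theta^*)$, which is finite dimensional.
\end{proof}

\begin{proposition}\label{prop:flow}
Let $\pi$ be irreducible and tempered. Suppose that for every type $\theta$ it is scalar at $\theta$ or at $\bt$. Then there is a central flow with $\sigma_v=\pi|_{G_v}$.
\end{proposition}

\begin{proof}
The compressions $F_e$ of the $P_e$ to $\cH$ satisfy \eqref{eq:F}. For $\theta=(e,\tau)$, the operator $F_e$ commutes with $G_e$. So on $z_\tau\cH$ it is an amplification of $F_\theta=F_e|_{\cH_\theta}$, and $u_\theta F_\bt u_\theta^*=1-F_\theta$.

In each pair $\{\theta,\bt\}$ with $\cH_\theta\ne0$, \emph{mark} one type $\theta$ at which $\pi$ is scalar. Put $f(\theta)=\|F_\theta\|$ and $f(\bt)=1-\|F_\theta\|$. On the other pairs put $f=1/2$. Extending equivariantly defines functions $f_e$, and (F1) and (F2) hold. Note that $F_\alpha\ge f(\alpha)$ for every unmarked type $\alpha$.

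We check (F3) at $v\in V_0$, separately on central summands of $\pi(G_v)''$. Let $\theta=(e,\tau)$ be marked, with origin $v$. Since $Y(\theta,\theta)\subset D_\theta$, the projection $\pi(p_\theta)$ is minimal in $\pi(G_v)''$. Its central support cuts out a subspace $\cH_\sigma\otimes\mathcal M$, where $\sigma$ is irreducible and $\mathcal M\cong\cH_\theta$. Here $F_e\pi(z_\tau)=\sigma(z_\tau)\otimes F_\theta$, and likewise for the $G_v$-conjugates of $(e,\tau)$.

On the orthogonal complement of all these subspaces only unmarked types occur, so (F3) follows from \eqref{eq:F}. Next compress the inequality in \eqref{eq:F} to $\cH_\sigma\otimes\mathcal M$, and replace $F_\alpha$ by $f(\alpha)$ for all unmarked $\alpha$. If $\theta$ is the only marked type occurring in $\sigma$, we obtain (F3) by applying a state of $\mathcal B(\mathcal M)$ that takes the value $\|F_\theta\|$ on $F_\theta$. It remains to treat the case where a second marked type $\theta'$ occurs in $\sigma$. We show that then $\dim\mathcal M=1$. All marked $\alpha$ occurring in $\sigma$ then have $F_\alpha=f(\alpha)$, and (F3) follows again.

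The four types $\theta,\bt,\theta',\bar\theta'$ are distinct. Some $x\in Y(\theta,\theta')$ acts as a unitary $\cH_{\theta'}\to\cH_\theta$. Identify the four spaces by means of $x$, $u_\theta$ and $u_{\theta'}$. Let $y$ be a word between two of the four types which uses none of them as a letter. If neither end of $y$ is $\bt$, composing with $x$, $u_{\theta'}$ and their adjoints turns $y$ into an element of $D_\theta$. So $y$ acts as a scalar. The same holds if neither end is $\bar\theta'$. If $y_1,y_2$ are such words with ends $(\bt,\bar\theta')$, then $y_1^*y_2$ and $y_1y_2^*$ act as scalars by the preceding cases. So all these words act as multiples of a single unitary. Cutting $(\theta,\theta)$-words at the four letters now shows that $\pi(p_\theta Ap_\theta)$ is commutative. It acts irreducibly on $\cH_\theta$, so $\dim\cH_\theta=1$.
\end{proof}

\begin{theorem}\label{thm:tree}
Let $G$ act on $T$ as in Theorem \ref{C}. Then $\Cr(G)$ is simple if and only if (1) and (2) hold.
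\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:nec}. Assume (1) and (2), and write $p_e=p_{G_e}$. By (1), for every type $\theta$ there is $e\in E_0$ with $p_eAp_\theta\ne0$. By (2) and Proposition \ref{prop:flow}, every irreducible tempered representation has an \emph{active} type, meaning a type $\theta$ such that it is scalar neither at $\theta$ nor at $\bt$. An active type is two-sided. If it is branching, then (I) holds for it.

\smallskip
\textbf{Step 1.} No irreducible subrepresentation $\pi$ of the regular representation has a non-zero compact operator in $\pi(A)$. Consequently no $\lambda_\theta(A)$ contains a non-zero compact operator.

Suppose that $\pi$ is such a subrepresentation, and let $\theta$ be active for it. Then $\mathcal B(\cH_\theta)$ is a direct summand of $p_\theta\rL(G)p_\theta$. The opposite of this corner is the commutant of $\lambda_\theta$, so $\pi$ has multiplicity $\dim\cH_\theta$ in $\lambda_\theta$. If $\theta$ is dihedral, then $\dim\cH_\theta=2$, contrary to Lemma \ref{lem:dihedral}. So $\theta$ is branching and (I) holds. By Lemma \ref{lem:wander}, $\lambda_\theta(p_\theta)$ has infinite rank, so $\dim\cH_\theta=\infty$ by (I). But then $\lambda_\theta(a)$ is not compact whenever $\pi(a)\ne0$, which contradicts (I).

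\smallskip
\textbf{Step 2.} For $e\in E_0$, the type $(e,1)$ is branching and $p_eAp_e$ is prime.

The type is two-sided by Lemma \ref{lem:trivial}. Suppose that it is dihedral. By Step 1, $p_e\rL(G)p_e$ has no summand $\CC$. By Lemma \ref{lem:dihedral}, the character $a\mapsto\int a\,d\mu$ is bounded on $p_e\cS(G)p_e$, hence on $\cS(G)$. Then $G$ is amenable, which is false.

Let $I$ be a non-zero ideal of $p_eAp_e$. Apply Proposition \ref{prop:dich} to a representation of $A$ whose kernel is generated by $I$. The representation $\lambda_{(e,1)}$ is faithful on $p_eAp_e$, so Step 1 excludes (I). Thus $I$ has finite codimension. Since $p_eAp_e$ is infinite dimensional, any two non-zero ideals intersect non-trivially.

\smallskip
\textbf{Step 3.} There is no dihedral type.

Let $\theta$ be dihedral and choose $e$ with $p_eAp_\theta\ne0$. This bimodule is a Morita equivalence between a non-zero ideal of $p_eAp_e$ and an ideal $I'$ of $p_\theta Ap_\theta$. By Step 2, $I'$ is prime, and being separable it is primitive. By Lemma \ref{lem:dihedral} it is a matrix algebra. So $A$ contains a projection $r\ne0$ with $rAr=\CC r$. The representation on $\rL^2(G)r$ is irreducible and $r$ has rank one in it. This contradicts Step 1.

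\smallskip
\textbf{Step 4.} Let $\pi$ be irreducible and tempered, and let $\theta$ be active for it. By Step 3, (I) holds for $\theta$. Choose $e$ with $\lambda_\theta(p_e)\ne0$. By Step 1 and (I), $\pi(p_e)$ has infinite rank. So $\pi(p_eAp_e)$ is infinite dimensional, and (I) holds for the type $(e,1)$. For any $e'\in E_0$ we have $\lambda_{(e,1)}(p_{e'})\neq0$, so the same argument gives (I) for $(e',1)$. By Step 1, $\pi$ is faithful on $p_{e'}Ap_{e'}$.

Fix $e'$. Since $\pi$ was arbitrary, $p_{e'}$ is full and every proper ideal $I$ of $A$ satisfies $p_{e'}Ip_{e'}=0$. Hence $I=0$.
\end{proof}

\section{Iterated box products}

\subsection{The construction}

Let $H$ act without inversions on a countable tree $T_H$, with compact open vertex stabilisers. Choose a vertex $w$, an open subgroup $L\le H_w$ and an integer $q\ge2$, and put $I=H/L$. Iterating permutational wreath products and taking inverse limits gives profinite groups $Q$ and $R$ with
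\[
Q=R^{I\setminus\{L\}}\rtimes L,\qquad R=Q^{q-1}\rtimes\Sym(q-1).
\]
The groups $\tilde H=R^I\rtimes H$ and $C=Q^q\rtimes\Sym(q)$ both contain $\tilde L=Q\times R$ as an open subgroup. Put $H'=\tilde H*_{\tilde L}C$. When $H$ acts faithfully on $I$, this is the box product of \cite{Sm}.

The group $H'$ acts on a tree $T_{H'}\supset T_H$. It consists of copies of $T_H$ indexed by $H'/\tilde H$, and of new vertices $gC$, called \emph{joints}. The new edge $g\tilde L$ connects $gw$ to $gC$. The group $gQg^{-1}$ is supported on the branch of this edge containing $gw$, and $gRg^{-1}$ on the other branch. Each has trivial image in the copies of $H$ on the opposite side. The stabiliser in $H'$ of a vertex of $T_H$ is the preimage in $\tilde H$ of its stabiliser in $H$.

Iterating gives groups $G_m$ acting on trees $T_0\subset T_1\subset\cdots$. Let $\hat G_m$ be the inverse limit of the successive preimages of $G_m$ in the groups $G_k$, $k\ge m$. Then $\hat G_m$ is open in $\hat G_{m+1}$. The kernels $N_m$ of $\hat G_m\to G_m$ are compact and decrease to the trivial group. The union $G=\bigcup\hat G_m$ acts on $T=\bigcup T_m$ with compact open vertex stabilisers.

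In both examples below, every half-tree $T_e$ contains a joint, and an element of the stabiliser of that joint moves $T_{\bar e}$ into $T_e$. So the action is minimal and fixes no end. As $T$ is not a line, the action is of general type.

To obtain a locally finite tree, replace each vertex $v$ of infinite valency equivariantly by a ray fixed by $G_v$. Attach the $k$-th $G_v$-orbit of edges at $v$ to the $k$-th vertex of this ray. The action remains minimal and of general type. The old ends keep their stabilisers, and the new ends have the stabilisers $G_v$. If the action is faithful, $G$ is a closed subgroup of the automorphism group of the new tree. So Theorem \ref{D} follows from the next two theorems.

\subsection{An end with trivial stabiliser}

A representation is \emph{admissible} if the fixed space of each open subgroup is finite dimensional.

\begin{lemma}\label{lem:steinberg}
Let $H$ be unimodular and let $\pi$ be an admissible subrepresentation of a multiple of its regular representation. If $q$ is large enough, then $H'$ has a representation $\pi'$ with the same properties whose $R^I$-fixed vectors form a copy of $\pi$. Moreover $H'$ is unimodular.
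\end{lemma}

\begin{proof}
The group $H'$ is generated by unimodular open subgroups, so it is unimodular. The representation $\pi$ is a sum of irreducible square integrable representations, and its space of $L$-fixed vectors is finite dimensional. By the orthogonality relations there is $M$ with
\[
\sum_{h\in H/L}\|\pi(p_L)\pi(h)^{-1}\eta\|^2\le M\|\eta\|^2\qquad\text{for all }\eta .
\]
Take $q>M+1$. Realise $\Ind_{\tilde H}^{H'}\pi$ on functions with $\psi(gh)=\pi(h)^{-1}\psi(g)$ for $h\in\tilde H$. It is contained in a multiple of the regular representation, because $R^I$ is compact. Let $\pi'$ be the subrepresentation defined by
\[
\sum_{c\in C/\tilde L}\pi(p_L)\psi(gc)=0\qquad(g\in H').
\]
Suppose that such a $\psi$ is fixed by $gRg^{-1}$. Then the vectors $\psi(gc)$ with $c\in C\setminus\tilde L$ are $L$-fixed and equal. Hence
\begin{equation}\label{eq:rec}
\psi(gc)=-\frac1{q-1}\,\pi(p_L)\psi(g)\qquad(c\in C\setminus\tilde L).
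\end{equation}
Call the edge $g\tilde L$ \emph{outward} if $gC$ is farther from $T_H$ than $gw$ is. An $R^I$-fixed vector satisfies \eqref{eq:rec} at all outward edges, so it is determined by $\psi(1)$. Conversely, any value $\psi(1)$ extends by \eqref{eq:rec} to a function satisfying the defining equations, and the extension is $\tilde H$-equivariant in $\psi(1)$. The copies of $T_H$ lying behind exactly $k$ joints contribute at most $(M/(q-1))^k\|\psi(1)\|^2$ to $\|\psi\|^2$. So $\psi$ is square summable, and the $R^I$-fixed vectors form a copy of $\pi$.

An open subgroup of $H'$ contains $gRg^{-1}$ for all but finitely many outward edges. So its fixed vectors are determined by their values at finitely many points. Each of these values is fixed by a given open subgroup of $H$. Hence $\pi'$ is admissible.
\end{proof}

\begin{theorem}\label{thm:ex1}
The construction can be carried out so that $G$ satisfies $(*)$, some end of $T$ has trivial stabiliser, and $G$ is not \Cs-simple.
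\end{theorem}

\begin{proof}
Let $K=(\ZZ/2)^\ZZ$, and let $G_0=K\rtimes\ZZ$ act on the line $T_0$ through $\ZZ$. Let $\chi$ be the character of $K$ given by the zeroth coordinate, and put $B=\ker\chi$. Then $\pi_0=\Ind_K^{G_0}\chi$ is admissible, and its $B$-fixed space has dimension one.

Use the same vertex $w\in T_0$ at every stage. Choose $L_m\le(G_m)_w$ so small that, for each $k\le m$, its image in $(G_k)_w$ lies in the $m$-th member of a fixed decreasing neighbourhood basis of $1$. Then choose $q_m$ and $\pi_{m+1}$ by Lemma \ref{lem:steinberg}.

Let $p$ be the averaging projection of the preimage of $B$ in $\hat G_0$. Each $\pi_m$ is a tempered representation of $\hat G_m$ in which $p$ has rank one. So each $p\,\Cr(\hat G_m)p$ has a character. By weak-$*$ compactness, so does the closure $pAp$ of their increasing union. Since $pAp\ne\CC p$, the algebra $A$ is not simple.

The preimages of the $L_m$ form a neighbourhood basis of $1$ in $G$. So at each translate of $w$ there are edges of arbitrarily late stages with arbitrarily small stabilisers. Choose a ray that alternates between translates of $w$ and joints, and leaves the former by edges of strictly increasing stages whose stabilisers shrink to $1$. Edges of different stages lie in different orbits, so no element translates along a subray. An element fixing the end of this ray therefore fixes a subray, and is trivial.

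In particular the action is faithful, so $G$ has no non-trivial compact normal subgroup by (G2). The preimage of $K$ is normal in $\hat G_0$, which contains hyperbolic elements. So $(*)$ holds.
\end{proof}

This group has arbitrarily small edge stabilisers, so it satisfies (1). Thus (2) cannot be omitted from Theorem \ref{C}.

\subsection{A \Cs-simple group with non-trivial end stabilisers}

Let $G_0=\ZZ/2$ act trivially on a tree with one geometric edge, oriented as $e_0$. We apply two operations. The first chooses a vertex $v$ and an open subgroup $L$ of its stabiliser. It attaches, equivariantly, a new leaf at $v$ with stabiliser $L$, and does not change the group. The second is the construction above with $q=2$ and $L=H_w$.

At every stage the stabiliser of $e_0$ maps onto $G_0$. By conjugation we get a character $\chi_e$ of order two on the stabiliser of each translate $e$ of $e_0$. A closed elementary abelian $2$-subgroup $\Gamma$ is \emph{good at $v$} if it fixes $v$, and $\chi_e$ is non-trivial on $\Gamma_e$ for every translate $e$ of $e_0$ with $v\in T_e$. We only apply the operations when $L$ contains a subgroup that is good at the chosen vertex.

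\begin{lemma}\label{lem:good}
Good subgroups lift to good subgroups at later stages. At every stage, each vertex has a good subgroup, and each non-zero representation has a non-zero vector fixed by a subgroup that is good at some vertex.
\end{lemma}

\begin{proof}
Initially the trivial group is good at $o(e_0)$, and $G_0$ is good at the other vertex. The first operation preserves the assertions, since a subgroup of $L$ that is good at $v$ is good at the new leaf.

Consider the second operation, where $R=Q$. Let $\Gamma\le L$ be good at $w$. Define an elementary abelian group $\Gamma^\infty\le Q$ by the recursion
\[
\Gamma^\infty=\diag(\Gamma^\infty)\times\Gamma\le Q^{I\setminus\{L\}}\rtimes L .
\]
For a branch $s$ at a joint, let $\bar s$ be the opposite branch and let $Q_s$ be the conjugate of $Q$ supported on $s$. Let $\Gamma_s\le Q_s$ be any corresponding conjugate of $\Gamma^\infty$. By induction on the distance from the joint, $\chi_e$ is non-trivial on $(\Gamma_s)_e$ for every translate $e$ of $e_0$ in $s$ that points towards the joint. Consequently, if $\Gamma'\le H$ is good at a vertex, then $\diag(\Gamma^\infty)\times\Gamma'\le\tilde H$ is good at the same vertex. A subgroup good at $w$ is also good at the adjacent new joint. This proves the first two assertions.

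Suppose that a non-zero representation $\pi$ of $H'$ has no non-zero vector fixed by a good subgroup. Consider a character of $\Gamma_s\times\Gamma_{\bar s}$ that is trivial on both factors or on neither. Its kernel projects onto each factor, so it is good at the joint. Hence no such character occurs in $\pi$. The projections $r_s$ onto the $\Gamma_s$-fixed vectors therefore satisfy $r_s+r_{\bar s}=1$. In particular they do not depend on the choice of $\Gamma_s$, and they are equivariant.

We claim that there is a copy of $T_H$ such that the $r_s$, for the branches $s$ leading away from it, fix a common non-zero vector. Choose an open normal subgroup $N\le Q^I$ with a non-zero fixed space $\mathcal K$. For branches $s$ leading away from $T_H$, the projections $r_s$ preserve $\mathcal K$. All but finitely many are the identity on it, since $N$ contains all but finitely many of these $Q_s$. If all are the identity, we are done. Otherwise take an exceptional $s$ farthest from $T_H$, and $0\neq\eta\in\mathcal K$ with $r_s\eta=0$. Then $\eta$ is fixed by $r_{\bar s}$ and by all $r_{s'}$ with $s'\subsetneq s$. So the first copy of $T_H$ in $s$ is as claimed.

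By equivariance we may assume that this copy is $T_H$. The common fixed space is then $H$-invariant. By induction it contains a non-zero vector fixed by a good subgroup $\Gamma'\le H$. This vector is fixed by the good subgroup $\diag(\Gamma^\infty)\times\Gamma'$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:ex2}
The construction can be carried out so that $G$ is \Cs-simple and every vertex and every end of $T$ has non-trivial stabiliser.
\end{theorem}

\begin{proof}
At each stage there are countably many pairs $(v,L)$, where $L$ is an open subgroup of the stabiliser of $v$ containing a subgroup that is good at $v$. We arrange to treat each such pair at infinitely many later stages, with $L$ replaced by its preimage. To treat a pair, attach a leaf $a$ at $v$ with stabiliser $L$, and then apply the second operation three times with $w=a$. In the limit, $a$ is the origin of three edges with stabiliser $G_a$. Each ends at a joint whose stabiliser contains $G_a$ with index two.

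A non-zero representation of $G$ has non-zero $N_m$-fixed vectors for some $m$, and these form a representation of $G_m$. By Lemma \ref{lem:good} there is a non-zero vector fixed by a subgroup that is good at some $v$. Averaging over a small open normal subgroup of $(G_m)_v$, we may assume that its stabiliser is open. Thus \emph{every non-zero representation of $G$ has a non-zero $G_a$-fixed vector for one of the vertices $a$.}

Applying this to $\Ind_{G_e}^G\tau$ gives (1). Suppose that there is a central flow, and apply it to a representation realising the flow. Then some $\sigma_a$ contains the trivial representation. Let $e$ be one of the three edges from $a$ to a joint $c$. The two edges at $c$ are conjugate and both have stabiliser $G_a$. By (F1) and (F3) at $c$ we get $2f_{\bar e}(1)\le1$, so $f_e(1)\ge1/2$. Now (F3) at $a$ gives $3/2\le1$, which is absurd. So (2) holds, and $G$ is \Cs-simple by Theorem \ref{thm:tree}. In particular the action is faithful.

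By Lemma \ref{lem:good}, $\chi_{e_0}$ is non-trivial on $G_{e_0}\cap G_v$ for every vertex $v\in T_{e_0}$. By compactness it is non-trivial on $G_{e_0}\cap G_x$ for every end $x$ of $T_{e_0}$. Every vertex and every end of $T$ has a translate in $T_{e_0}$, which completes the proof.
\end{proof}

\end{document}
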